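# The Gamma conjectures for the Cayley Grassmannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti and Manivel proved that the Cayley Grassmannian satisfies Conjecture 𝒪 and has semisimple quantum cohomology. Guseva constructed a full exceptional collection on it. We prove Gamma conjectures I and II for this variety, and hence all parts of Dubrovin's conjecture. The main tool is a general integrality theorem for Stokes bases of Fano manifolds with a torus action. It also applies to flag varieties.

## 1. Results

### 1.1 The conjectures

Let $X$ be a Fano manifold of dimension $n$ with only even cohomology. Let $\star$ be the small quantum product at $q=1$, let $(\,,)$ be the Poincaré pairing, and put $c=c_1(X)$. Let $\mu$ act on $H^{2k}$ by $k-n/2$. The quantum differential equation is
$$z\partial_zY=(z^{-1}c\star-\mu)Y .$$
Let $C^{(d)}$ be the part of $c\,\star$ coming from curves of anticanonical degree $d$. Givental's fundamental solution $L=\sum L_d$ is defined by $L_0=1$ and
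$$zdL_d+\sum_{k=0}^dC^{(k)}L_{d-k}-L_dC^{(0)}=0.\tag{1}$$
A class $E\in K(X)$ gives the solution
$$Y_E=(z/2\pi)^{n/2}\,L\Big(z^{c/z}\prod_\delta\Gamma(1+\delta/z)\sum_\epsilon e^{2\pi i\epsilon/z}\Big),\tag{2}$$
where $\delta$ and $\epsilon$ run over the Chern roots of $TX$ and $E$.

Suppose that $\star$ is semisimple. Let $\Psi_j$ be the idempotents, rescaled so that $(\Psi_j,\Psi_j)=1$, and write $c\star\Psi_j=u_j\Psi_j$. Put $\operatorname{ht}_\phi(u)=\operatorname{Im}(e^{-i\phi}u)$. A phase $\phi$ is *admissible* if distinct eigenvalues have distinct heights. There is then a unique *Stokes basis* of solutions with $e^{u_j/z}Y_j^\phi\to\Psi_j$ as $z\to0$ in a sector $|\arg z-\phi|<\pi/2+\varepsilon$ [GGI, §2.5]. We order it by decreasing height.

Galkin, Golyshev and Iritani [GGI] formulated two conjectures.

* **Gamma conjecture I.** Assuming Conjecture 𝒪, $Y_{\mathcal O}$ spans the line of solutions of fastest decay as $z\to0^+$.
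* **Gamma conjecture II.** If $\star$ is semisimple and $D^b(X)$ has a full exceptional collection, then $Y_j^\phi=Y_{E_j}$ for some full exceptional collection $(E_j)$.

The second is the refined form of Dubrovin's conjecture (see also [CDG]). It identifies the Stokes matrix with $(\chi(E_i,E_j))$, and the central connection matrix with the $\widehat\Gamma$-twisted Chern characters of the $E_j$.

### 1.2 Previous results

The Cayley Grassmannian $CG\subset G(3,7)\simeq G(4,7)$ is a non-homogeneous Fano eightfold of index 4 with an action of $G_2$. Let $U$ and $S=U^\perp$ be the tautological bundles of ranks 3 and 4. Then $CG$ is the zero locus of a general section of $\wedge^3S^*$. We use the two known theorems.

**Benedetti–Manivel [BM].** The ring $H^*(CG,\mathbb Q)$ is generated by classes restricted from the Grassmannian. The product $\star$ is semisimple and Conjecture 𝒪 holds. The characteristic polynomial of $\frac14c\,\star$ is $x^3F(x^4)$, where
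$$F(y)=y^3-102y^2+317y-2048.$$

**Guseva [Gu].** Put $\mathfrak E=(\mathcal O,U^*,\wedge^2U^*)$ and $\mathcal R=(\wedge^2S/\wedge^2U)^*$. Then
$$(\mathfrak E,\ \mathcal R,\ \Sigma^{2,1}U^*,\ \mathfrak E(1),\ \mathcal R(1),\ \mathfrak E(2),\ \mathfrak E(3))\tag{3}$$
is a full exceptional collection of 15 $G_2$-equivariant bundles.

Together these give the qualitative part of Dubrovin's conjecture. To our knowledge, neither Gamma conjecture was known for $CG$.

Known cases of Gamma II include Grassmannians [GGI, CDG], quadrics [HK], del Pezzo surfaces [HKLS1] and Milnor hypersurfaces [HKLS2]. For toric varieties see [GI]. Gamma I is known for flag varieties [Ch].

### 1.3 New results

**Theorem A.** *The Cayley Grassmannian satisfies Gamma conjectures I and II. For every admissible phase, the Stokes basis is $(Y_{E_1},\dots,Y_{E_{15}})$, where $(E_j)$ is a full exceptional collection obtained from (3) by mutations and shifts.*

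Suppose that $T=\mathbb C^*$ acts on $X$, with equivariant parameter $\lambda$. Using equivariant Chern classes and the equivariant product in (1) and (2), we obtain $Y_E(\lambda,z)$ for $E\in K_T(X)$, as in [CIJ]. We regard it as a vector-valued function by fixing a $\mathbb C[\lambda]$-basis of $H_T^*(X)$. It is holomorphic near $\lambda=0$, but a priori has poles at nonzero rational values of $\lambda/z$.

**Theorem B.** *Let $X$ be a Fano manifold with $\star$ semisimple, acted on by a connected semisimple group $\mathbf G$. Suppose that a subgroup $T=\mathbb C^*\subset\mathbf G$ has isolated fixed points, and that $Y_E(\lambda,z)$ has no poles for any $E\in K_T(X)$. Then every Stokes basis has the form $(Y_{E_j})$ for a $\mathbb Z$-basis $(E_j)$ of $K(X)$.*

This conclusion is the K-theoretic form of Gamma II. It does not by itself produce exceptional objects.

**Corollary C.** *The conclusion of Theorem B holds for every flag variety $\mathbf G/P$ with $\star$ semisimple. By [CMP], this includes all cominuscule varieties.*

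To prove Theorem B we construct an integral asymptotic basis for large $\lambda$ and carry it to $\lambda=0$. The initial basis is defined by weight windows, an idea familiar from [HL] and from K-theoretic stable envelopes. Equivariant Stokes bases for projective spaces and Grassmannians were computed in [TV, CV].

## 2. Proof of Theorem B

### 2.1 Set-up

Choose a homogeneous basis of $H_T^*(X)$ coming from $H_{\mathbf G}^*(X)$. Since $H^2_{\mathbf G}(\mathrm{pt})=0$, the structure constants of $\star$ have no terms linear in $\lambda$. In particular the matrix of $c\,\star$ satisfies $C(\lambda)=C(0)+O(\lambda^2)$.

Put $s=1/z$, $\ell=\lambda/z$ and $t=e^{2\pi i\ell}$, and identify $K_T(\mathrm{pt})=\mathbb Z[t^{\pm1}]$. By (1) and homogeneity, at fixed $\ell$ we have
$$\partial_sY_E=(-C(\ell/s)+\mu/s)Y_E.\tag{4}$$
The unitarity $(L(-z)a,L(z)b)=(a,b)$, the reflection formula for $\Gamma$, and localization give
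$$\big(Y_E(\lambda,e^{-\pi i}z),\,Y_{E'}(\lambda,z)\big)=\chi_T(E,E')(t).\tag{5}$$

For a fixed point $p$ with tangent weights $w\in\mathbb Z\setminus\{0\}$, put
$$c_p=\sum w,\qquad \beta_p=\sum_{w<0}|w|,\qquad D_p=\prod_{w<0}(t^{|w|/2}-t^{-|w|/2}).$$
Let $O_p$ be the structure sheaf of the closure of the Białynicki-Birula cell tangent to the positive weights. The $O_p$ form a $\mathbb Z[t^{\pm1}]$-basis of $K_T(X)$ and a $\mathbb Z$-basis of $K(X)$. We have $O_p|_p=\pm t^{\beta_p/2}D_p$. Since $-K_X$ is ample, $O_p|_{p'}=0$ unless $p'=p$ or $c_{p'}<c_p$. Pairing with the opposite cells shows that $\chi_T$ is unimodular.

The equivariant product is semisimple for all but finitely many $\lambda$. Fix a small generic angle $\alpha$, and a thin open sector $\Sigma$ around $\arg\lambda=\alpha$ avoiding the exceptions. Near any point of $\Sigma\cup\{0\}$ we have holomorphic normalized idempotents $\Psi_j(\lambda)$ and eigenvalues $h_j(\lambda)$ of $c\,\star$.

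In Lemma 4 we will choose solutions on $\Sigma$ of
$$u_j-\lambda u_j'=h_j.\tag{6}$$
Since $h_j=h_j(0)+O(\lambda^2)$, any such solution extends holomorphically to $0$, with $u_j(0)=h_j(0)$.

### 2.2 Good bases

Let $(E_j)$ be a $\mathbb Z[t^{\pm1}]$-basis of $K_T(X)$. Let $\Phi(\lambda,z)$ be the matrix with columns $e^{u_j/z}Y_{E_j}$, and $\Psi$ the matrix with columns $\Psi_j$. Call the basis **good at $(\lambda_0,\phi)$** if $\Phi\to\Psi$ as $z\to0$, uniformly for $\lambda$ near $\lambda_0$ and $\arg z$ in a neighbourhood of $[\phi-\frac\pi2,\phi+\frac\pi2]$.

For $A=t^mE_j$ put $u_A=u_j-2\pi im\lambda$. Let $\chi_0$ be the constant term of $\chi_T$. Call the basis **adapted at $(\lambda,\phi)$** if, for all $A,B\in\{t^mE_j\}$,
$$\operatorname{ht}_\phi u_A\le\operatorname{ht}_\phi u_B\quad\Longrightarrow\quad\chi_0(A,B)=\delta_{AB}.$$
This amounts to finitely many strict inequalities, so it is an open condition.

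Let $\eta$ be the matrix of the Poincaré pairing. By (5), the matrix $J(z)=\Phi(e^{-\pi i}z)^{\mathsf T}\eta\,\Phi(z)$ has entries
$$J_{ij}=\sum_{B\in t^{\mathbb Z}E_j}\chi_0(E_i,B)\,e^{(u_B-u_i)/z}.\tag{7}$$
By unimodularity, $J$ and $\Phi$ are everywhere invertible.

On the ray $\arg z=\phi+\pi/2$ we have $|e^{u/z}|=e^{\operatorname{ht}_\phi(u)/|z|}$. So adaptedness is equivalent to $J\to1$ on this ray. The convergence is then exponential and holds on nearby rays. In particular, **good implies adapted**.

**Lemma 1.** *Let $\mathcal B$ be a connected open set on which the $u_j$ and $\Psi_j$ are holomorphic. Fix $\phi$. If a basis is adapted at every point of $\mathcal B$ and good at one, then it is good at all of them.*

*Proof.* It suffices to treat a relatively compact disc in $\mathcal B$ containing a good point. Let $\Phi_+=\Phi$ on the half-plane $|\arg z-\phi|\le\pi/2$. On the opposite half-plane put $\Phi_-(z)=\eta^{-1}(\Phi(e^{-\pi i}z)^{\mathsf T})^{-1}$.

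On their common boundary line, $\Phi_+=\Phi_-V$. Here $V$ is $J(z)$ on one ray and $J(-z)^{\mathsf T}$ on the other. Both $V-1$ and its derivative are $O(e^{-\varepsilon/|z|})$, uniformly in $\lambda$.

Multiply $V-1$ by a cutoff function supported close to $0$. The result is small in the Sobolev algebra $H^1$ of the line. The Neumann series for the Cauchy projections then gives matrices $N_\pm$ with $N_+=N_-V$ on the line near $0$. They are close to $1$, holomorphic in $\lambda$ and in the open half-planes, and continuous up to the boundary.

The matrices $\Phi_\pm N_\pm^{-1}$ glue to a holomorphic function on a punctured $z$-disc. It is bounded for $\lambda$ near the good point. Its negative Laurent coefficients are holomorphic in $\lambda$, so they vanish identically.

Hence $\Phi$ converges in the closed half-plane, locally uniformly in $\lambda$. The limit is holomorphic in $\lambda$, so it equals $\Psi$. Finally, $J\to1$ near $\arg z=\phi+\pi/2$, and this extends the convergence slightly beyond both boundary rays. ∎

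For fixed $\lambda\ne0$ we consider phases with $|\phi-\arg\lambda|<\pi/2$. Call $\phi$ a *wall* if two distinct points $u_A,u_B$ have the same height. These points form finitely many arithmetic progressions of step $2\pi i\lambda$. Hence walls are discrete, and only finitely many $A$ have a given height.

**Lemma 2.** *If there is a good basis at $(\lambda,\phi)$ for one phase, there is one for every phase that is not a wall, with the same functions $u_j$.*

*Proof.* Goodness is open in $\phi$. So it suffices to pass from a non-wall $\phi_1$ to a non-wall $\phi_2$ when the only possible wall between them is $\phi_0$. We treat $\phi_1<\phi_0<\phi_2$. The other direction is symmetric, with the two arguments of $\chi_0$ exchanged.

Group the elements $t^mE_j$ by their $\phi_0$-height. By adaptedness at $\phi_1$, within each group we have $\chi_0(A,B)=\delta_{AB}$ unless $u_A-u_B\in e^{i\phi_0}\mathbb R_{>0}$. Replace each group by its dual basis, defined by $\chi_0(A,B')=\delta_{AB}$. Thus
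$$B'=B+\sum n_AA,\qquad n_A\in\mathbb Z,\quad u_A-u_B\in e^{i\phi_0}\mathbb R_{>0}.$$
This operation commutes with $t$. It therefore gives a new basis $(E_j')$, with matrix $\Phi'$.

For $\arg z$ near $[\phi_2-\frac\pi2,\phi_1+\frac\pi2]$, the factors $e^{(u_B-u_A)/z}$ decay, so $\Phi'\to\Psi$.

For $\arg z$ near $[\phi_1+\frac\pi2,\phi_2+\frac\pi2]$, expand $\Phi(e^{-\pi i}z)^{\mathsf T}\eta\,\Phi'(z)$ as in (7). If $\chi_0(A,B')\ne\delta_{AB}$, then $\operatorname{ht}_\phi u_A>\operatorname{ht}_\phi u_B$ for $\phi=\phi_0$, and hence for all $\phi\in[\phi_1,\phi_2]$. So this matrix tends to $1$. Since $\Phi(e^{-\pi i}z)\to\Psi$, we again get $\Phi'\to\Psi$.

All these estimates persist for nearby $\lambda$. ∎

### 2.3 Large $\lambda$

Use the basis of classical idempotents $1_p$. By homogeneity, $L$ is then a power series in $Q=1/\lambda$ whose coefficients are rational functions of $\ell$. Write $h_p=\lambda k_p(Q)$, so that $k_p(0)=c_p$. Put
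$$\nu_p(Q)=\int_0^Q(k_p-c_p)\frac{dQ}{Q},\qquad R_p(Q,\ell)=e^{\ell\nu_p}L1_p.$$
Let $M>0$ be a common multiple of all tangent weights and all nonzero differences $c_p-c_{p'}$. Let $\Omega$ be the set of $\ell$ at distance at least $1/(3M)$ from $M^{-1}\mathbb Z$.

**Lemma 3.** *Uniformly for small $Q$, the vector $R_p$ has a limit as $\ell\to\infty$ in $\Omega$. The limit is proportional to $\Psi_p$ and has the same self-pairing as $1_p$.*

*Proof.* For each coefficient of $Q$ separately, this is Givental's factorization [Gi]. We recall the argument. Set $\lambda=1$ and regard $Q$ as a Novikov variable.

The big equivariant quantum product is semisimple over $\mathbb C[[Q,\tau]]$. So its flat connection splits uniquely, order by order in $z$, into invariant lines lifting the idempotent lines. At $Q=0$ these lines are spanned by the $1_p$.

Set $\tau=0$. After rescaling, the $p$-th line has a generator $r_p$ with coefficients in $\mathbb C[[Q,z]]$ such that $r_p|_{Q=0}=1_p$ and $(zQ\partial_Q+c\star)r_p=k_pr_p$. Then $e^{-\nu_p/z}r_p$ satisfies the recursion (1) for $L1_p$, so $r_p=R_p$.

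Thus the coefficient $R_{p,d}(\ell)$ of $Q^d$ is regular at $\ell=\infty$, and $R_p(Q,\infty)$ is proportional to $\Psi_p$. Unitarity gives the self-pairing.

It remains to show $|R_{p,d}|\le e^{O(d)}$ uniformly on $\Omega$. By (1), each entry of $L_k$ with $k\le d$ is a sum of $e^{O(d)}$ terms. Each term is bounded by
$$e^{O(d)}\prod_a\prod_{j=1}^d\max\Big(1,\frac{|\ell|}{|j+a\ell|}\Big),$$
where $a$ runs over the differences $c_p-c_{p'}$.

For $\ell\in\Omega$, the $m$-th smallest of the numbers $|j+a\ell|$ is at least $\varepsilon m$, with $\varepsilon>0$ fixed. If $|\ell|\le d+1$, each inner product is therefore at most $\varepsilon^{-d}(d+1)^d/d!=e^{O(d)}$. For these $\ell$, Cauchy's estimate bounds the first $d$ coefficients of $e^{\ell\nu_p}$ by $e^{O(d)}$ as well.

This proves the bound for $|\ell|\le d+1$ in $\Omega$. All poles of $R_{p,d}$ lie in $|\ell|\le d$. The maximum principle outside the circle $|\ell|=d+1/(2M)$ gives the bound on the rest of $\Omega$. ∎

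**Lemma 4.** *For suitable solutions $u_p$ of (6), there is a good basis at $(\lambda_1,\alpha)$ for some large $\lambda_1$ of argument $\alpha$.*

*Proof.* Put
$$\theta_p=-c_p\log\lambda-\sum_w w(\log|w|-1)+\nu_p(1/\lambda),\qquad u_p=\lambda(\theta_p-\pi i\beta_p).$$
These $u_p$ satisfy (6).

For $|\arg\ell|\le\pi/2+\varepsilon$, Stirling's formula gives $\Gamma(1+w\ell)\sim\sqrt{2\pi|w|\ell}\,(|w|\ell/e)^{w\ell}$ when $w>0$. When $w<0$, the reflection formula gives the same expression divided by $2\sin(\pi|w|\ell)$. By Lemma 3, for $\ell\to\infty$ in $\Omega$ and in this sector,
$$Y_E=\sum_p(\pm\Psi_p+o(1))\,e^{-\ell\theta_p}\,\frac{E|_p}{D_p}.\tag{8}$$

Since $\alpha$ is generic, we can choose $\lambda_1$ so large that, whenever $c_{p'}<c_p$,
$$\operatorname{Re}(\theta_{p'}-\theta_p)>0,\qquad \operatorname{Im}(\theta_{p'}-\theta_p)\notin\pi\mathbb Z.$$
Then exactly $\beta_{p'}$ consecutive integers $k$ satisfy
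$$\Big|k-\frac{\beta_p}2-\frac{\operatorname{Im}(\theta_{p'}-\theta_p)}{2\pi}\Big|<\frac{\beta_{p'}}2.\tag{9}$$

Subtract from $O_p$ multiples of the $O_{p'}$ with $c_{p'}<c_p$, in decreasing order of $c_{p'}$. The extreme coefficients of $D_{p'}$ are $\pm1$. So division with remainder yields a class $E_p$ such that $E_p|_{p'}$ involves only monomials $t^k$ satisfying (9). The $E_p$ form a basis.

Consider $e^{u_p/z}Y_{E_p}$. The $p$-term of (8) tends to $\pm\Psi_p$, and we choose the sign of $E_p$ to make it $\Psi_p$. Every other term is $O(e^{-a\operatorname{Re}\ell-b|\operatorname{Im}\ell|})$ with $a,b>0$.

Thus $\Phi\to\Psi$ for $\ell\in\Omega$ in a sector slightly larger than the right half-plane, uniformly for $\lambda$ near $\lambda_1$. By hypothesis $\Phi$ has no poles. The maximum principle therefore extends the convergence to the discs omitted from $\Omega$. ∎

### 2.4 Passage to $\lambda=0$

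Remove from $\Sigma$ the zeros of those functions $u_i-u_j-2\pi im\lambda$ that are not identically zero. These zeros form a discrete set, so the complement $\Sigma'$ is connected.

Let $\lambda\in\Sigma'$, and let $\phi$ be a phase that is not a wall at $\lambda$. On a small disc around $\lambda$, the ordering of the heights $\operatorname{ht}_\phi(u_j-2\pi im\lambda)$ is constant, including ties. If some point of this disc has a good basis, Lemma 2 gives one of phase $\phi$. That basis is adapted throughout the disc, hence good throughout by Lemma 1.

By Lemma 4 and connectedness, **every point of $\Sigma'$ has a good basis for every non-wall phase**.

Fix a short closed interval $I$ of phases near $\alpha$ that are admissible at $\lambda=0$. Write $G_{ij}=\chi_T(E_i,E_j)$.

**Lemma 5.** *Let $\lambda_0\in\Sigma'$ be small enough, let $\phi\in I$, and let $(E_j)$ be good at $(\lambda_0,\phi)$. Then $G_{ij}=\delta_{ij}$ whenever $\operatorname{ht}_\phi u_i(0)\le\operatorname{ht}_\phi u_j(0)$.*

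*Proof.* Choose a small $\delta>0$ such that all phases in $I+[-\delta,\delta]$ are admissible. Fix $i$ and one of the two directions $\vartheta=-\phi\pm(\pi/2-\delta)$. Let $V'$ be the sum of the eigenspaces of $C(0)$ with $\operatorname{Re}(ue^{i\vartheta})\ge\operatorname{Re}(u_i(0)e^{i\vartheta})$. Let $V''$ be the sum of the others.

*Step 1: an invariant subspace.* Suppose that $|s|$ is large, $|\arg s+\phi|<\pi/2+\delta/2$ and $|\ell/s|<2|\lambda_0|$. For $r\ge0$ we have $|s+re^{i\vartheta}|\ge|s|\sin(\delta/2)$. Along this ray the matrix in (4) is therefore within $\kappa$ of $-C(0)$, where $\kappa$ is as small as we wish if $\lambda_0$ is small.

Choose $b$ in the gap between the values of $\operatorname{Re}(ue^{i\vartheta})$ on $V''$ and on $V'$. By the contraction argument for stable subspaces [Co], the solutions that are $O(e^{-br})$ on the ray form the graph of a map $P(s,\ell):V'\to V''$. This map is holomorphic and of norm $O(\kappa)$. The growth condition does not change when the ray is translated, so these graphs are preserved by (4).

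*Step 2: $Y_{E_i}$ lies in it.* Write $Y_{E_i}=Y'+Y''$ according to $V'\oplus V''$, and put
$$g(s,\ell)=e^{su_i(\ell/s)}(Y''-PY').$$
By (6) and the invariance of the graphs,
$$\partial_sg=\big(h_i(\ell/s)-C(0)|_{V''}+O(\kappa)\big)g.$$
Since $h_i(0)$ is not an eigenvalue on $V''$, we get $|g|\le K|\partial_sg|$ for a constant $K$.

Let $s_0$ be large with $|\arg s_0+\phi|\le\pi/2$, and put $\ell=\lambda_0s_0$. By goodness, $g(\cdot,\ell)$ is bounded on a disc $|s-s_0|\le\rho|s_0|$, with $\rho>0$ and the bound independent of $s_0$. By Cauchy's estimate, shrinking the radius by $2K$ at least halves the supremum of $|g|$. Iterating gives
$$g(s_0,\lambda_0s_0)=O(e^{-\varepsilon|s_0|}).$$
A holomorphic function with this decay on a closed half-plane vanishes identically, by Phragmén–Lindelöf. So for $\ell=\lambda_0s_0$, the solution $Y_{E_i}(\cdot,\ell)$ lies in the subspace of Step 1, for both choices of $\vartheta$.

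*Step 3: the pairing.* Fix such an $\ell$. The matrix in (4) is $-C(0)+\mu/s+O(s^{-2})$. By semisimplicity, the diagonal blocks of $\mu$ with respect to the eigenspaces of $C(0)$ vanish [GGI, §2.5]. The classical theory of irregular singularities [BJL] then gives a basis of solutions asymptotic to $e^{-su_j(0)}\Psi_j(0)$ on $|\arg s+\phi|\le\pi/2$.

The two directions $\vartheta$ order the eigenvalues oppositely. So by Step 2, only solutions with $u_j(0)=u_i(0)$ occur in $Y_{E_i}$. Hence
$$Y_{E_i}(s,\ell)=e^{-su_i(0)}(\gamma_i(\ell)+o(1))$$
on this half-plane, for some vector $\gamma_i(\ell)$.

Take $s_0$ on the boundary line, so that this applies to both $\ell$ and $-\ell$. Letting $s\to\infty$ along $\arg s=-\phi-\pi/2$ in (5), we get
$$G_{ij}(t)=e^{s(u_i(0)-u_j(0))}\big((\gamma_i(-\ell),\gamma_j(\ell))+o(1)\big).$$
This holds for infinitely many $t$. If $\operatorname{ht}_\phi u_i(0)<\operatorname{ht}_\phi u_j(0)$, it gives $G_{ij}=0$. If $u_i(0)=u_j(0)$, it gives $G_{ij}(t)=G_{ji}(t^{-1})$. In that case $\chi_0$ is symmetric on the corresponding elements, and adaptedness forces $G_{ij}=\delta_{ij}$. ∎

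Choose $\lambda_0$, a non-wall $\phi\in I$, and a good basis as in Lemma 5. A monomial $t^m$ can occur in $G_{ij}-\delta_{ij}$ only if $\operatorname{ht}_\phi(u_j(0)-u_i(0))<0$. For $\lambda=\lambda_0/r$ with $r\ge1$, consider
$$r\operatorname{ht}_\phi\big(u_j(\lambda)-u_i(\lambda)+2\pi im\lambda\big).$$
It is negative at $r=1$ by adaptedness. By (6), its derivative in $r$ is $\operatorname{ht}_\phi(h_j(\lambda)-h_i(\lambda))$, which is negative because $\lambda_0$ is small.

So the basis is adapted on the whole segment $[0,\lambda_0]$, and hence on a neighbourhood of it. By Lemma 1 it is good at $(0,\phi)$. This says that $Y_{E_j}(0,z)=Y_j^\phi$.

The Stokes bases for other phases are obtained by mutations [GGI, §2.6], and mutations preserve $\mathbb Z$-bases of $K(X)$. Theorem B follows. ∎

## 3. An integral formula for $CG$

Let $X=CG$. Choose $T\subset G_2$ with distinct weights on $\mathbb C^7$, so that the fixed points are isolated. Let $x_1,\dots,x_4$ be the Chern roots of $S^*$, and put $H=\sum x_i$. Write the Chern roots of $S^*\otimes\mathbb C^7$ as $x_i+n_j\lambda$. Then $\sum n_j=0$ and $c=4H$.

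Put $\Delta(x)=\prod_{i<j}(x_i-x_j)$ and $|d|=\sum d_i$. For a homogeneous symmetric polynomial $p$, define
$$I_p(z)=\sum_{d\in\mathbb N^4}(-1)^{3|d|}p(x+dz)\frac{\Delta(x+dz)}{\Delta(x)}\prod_{i=1}^4\frac{\prod_{k=1}^{|d|-d_i}(H-x_i+kz)}{\prod_{j=1}^7\prod_{k=1}^{d_i}(x_i+n_j\lambda+kz)}.$$

We use the following mirror theorem ([CK, Theorem 3.3], made explicit in [We, §6]). Insert the factor $\exp(\tau\,p(x+dz)/z)$ into the $d$-th term of $I_1$. The resulting series lies on the Givental cone of the equivariant theory of $G(4,7)$ twisted by $\wedge^3S^*$. By functoriality of virtual classes [KKP], the twisted fundamental solution restricts to that of $X$.

For degree reasons $I_1=1+O(z^{-4})$, so $I_1=L^{-1}1$. Applying $z\partial_\tau$ at $\tau=0$ gives
$$I_p=L^{-1}\hat p(z),\qquad \hat p(z)\in H_T^*(X)[z],$$
where $\hat p$ is $p$ plus terms of lower degree. Since $H^*(X)$ is generated by restricted classes, the $\hat p$ span $H_T^*(X)[z]$ over $\mathbb C[\lambda,z]$. Hence **the components of $Y_E$ are $\mathbb C[\lambda,z]$-linear combinations of the functions $(Y_E,\hat p(-z))$**.

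Define
$$f_k(\xi,\ell)=\frac1{2\pi i}\int y^k\prod_{j=1}^7\Gamma(y+n_j\ell)\,\xi^{-7y}\,dy,$$
where the contour is a loop from $-\infty$ around all the poles. This function is entire in $\ell$ and $\log\xi$. It is $e^{O(|\xi|)}$ as $\xi\to\infty$ with bounded argument, locally uniformly in $\ell$, and the same bound holds for the integral of the absolute value.

Let $\varrho=(\frac32,\frac12,-\frac12,-\frac32)$, and let $\mathcal H$ be a Hankel contour.

**Lemma 6.** *Let $E=\Sigma^\nu S^*$, and put $\zeta_j=e^{-2\pi i(\nu_j+\varrho_j)/7}$. Then $(Y_E,\hat p(-z))$ is a finite $\mathbb C[z^{\pm1}]$-linear combination of integrals*
$$\int_{\mathcal H^4}e^{w_1+\dots+w_4}\prod_{i=1}^4f_{k_i}\Big(\zeta_iz^{-4/7}\prod_{j\ne i}w_j^{1/7},\ \ell\Big)\,dw.\tag{10}$$

*Proof.* By unitarity, the pairing equals
$$(z/2\pi)^4\int_XI_p(-z)\,z^{4H/z}\prod_\delta\Gamma(1+\delta/z)\;s_\nu(e^{2\pi ix/z}),$$
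where $s_\nu$ is the Schur function. We have $TX=S^*\otimes\mathbb C^7-S^*\otimes S-\wedge^3S^*$. By localization on the Grassmannian,
$$\int_Xa=\frac1{24}\sum\operatorname{Res}\ a\ \frac{\prod_i(H-x_i)\prod_{i\ne j}(x_i-x_j)}{\prod_{i,j}(x_i+n_j\lambda)}\,dx,$$
with residues taken at the points $x_i=-n_j\lambda$.

In the $d$-th term substitute $y_i=x_i/z-d_i$, and put $\bar y=\sum y_i$. Apply $\Gamma(1+y)=y\Gamma(y)$ and the reflection formula. The sign $(-1)^{3|d|}$ is absorbed by the sine factors. For generic $\ell$ we obtain, up to a constant and an integer power of $z$, the sum of all residues of
$$p(zy)\,\Delta(y)\,s_\nu(e^{2\pi iy})\prod_{i<j}\sin\pi(y_i-y_j)\ \frac{\prod_{i,j}\Gamma(y_i+n_j\ell)}{\prod_i\Gamma(\bar y-y_i)}\ z^{4\bar y}.$$

By Weyl's formula, $s_\nu\prod\sin$ is a constant multiple of the antisymmetrization of $\prod_je^{2\pi i(\nu_j+\varrho_j)y_j}$. The rest of the expression is antisymmetric, so we may keep just this one monomial.

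Finally, expand $p\Delta$ into monomials and use Hankel's formula $1/\Gamma(a)=\frac1{2\pi i}\int_{\mathcal H}e^ww^{-a}dw$ for each $\Gamma(\bar y-y_i)$. The arguments of the $f_{k_i}$ are $O(\max|w_j|^{3/7})$. So all the integrals converge absolutely, and Fubini's theorem gives (10). ∎

**Corollary 7.** *Theorem B applies to $CG$.*

*Proof.* The integrals (10) are entire in $\ell$ and $\log z$. So $Y_E$ has no poles when $E$ is restricted from the Grassmannian. The classes of the bundles (3) are such restrictions. Their equivariant Gram matrix is unitriangular, so they form a basis of the free rank 15 module $K_T(X)$. ∎

**Proposition 8.** *At $\lambda=0$, as $z\to0^+$,*
$$Y_{\mathcal O}=O(e^{-7/z}),\qquad Y_S,\ Y_{S^*}=O(e^{-2.4/z}).$$

*Proof.* The function $f_0(\xi,0)$ is the Meijer function $G^{7,0}_{0,7}(\xi^7)$ with all parameters zero. By Barnes's expansion [Lu, Ch. 5], it is asymptotic to a constant times $\xi^{-3}e^{-7\xi}$ in $|\arg\xi|<8\pi/7$. Differentiating gives $f_k(\xi,0)=O(|\xi^ke^{-7\xi}|)$ on closed subsectors.

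In (10), put $w_j=v_j^7/z$. Let each $v_j$ run over the following contour and its complex conjugate: the segment from $1$ to $v_0=1+\frac12e^{\pi i/3}$, followed by the ray $v_0\mathbb R_{\ge1}$. Since $19^\circ<\arg v_0<20^\circ$, this gives a Hankel contour for $w_j$.

In units of $\pi/7$, the arguments of the $\zeta_i$ are $\{3,1,-1,-3\}$ for $\mathcal O$ and $\{5,1,-1,-3\}$ for $S$. The case of $S^*$ is conjugate to that of $S$. In every case $|\xi|\ge1/z$ and $|\arg\xi|<5\pi/7+\pi/3<8\pi/7$.

Up to polynomial factors in $1/z$ and the $|v_j|$, the integrand is therefore bounded by $e^{\operatorname{Re}W/z}$, where
$$W=\sum_jv_j^7-7\sum_i\zeta_i\prod_{j\ne i}v_j.$$

Write $v_j=1+\epsilon_j$ and expand the second sum. Bound its quadratic and cubic terms by the arithmetic–geometric mean inequality. This gives
$$\operatorname{Re}W\le-7\operatorname{Re}\sum_i\zeta_i+\sum_jg_j,\qquad g_j=\operatorname{Re}v_j^7-7\operatorname{Re}(B_j\epsilon_j)+K_j|\epsilon_j|^2+7|\epsilon_j|^3.$$
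Here $B_j=\sum_{i\ne j}\zeta_i$, and $K_j=\frac72\sum|\zeta_l+\zeta_m|$, summed over the three pairs $\{l,m\}$ not containing $j$.

On the contour $|\arg\epsilon_j|\le\pi/3$. In all our cases $\operatorname{Re}B_j>0$, so $-7\operatorname{Re}(B_j\epsilon_j)\le b_j|\epsilon_j|$ with
$$b_j=\tfrac72\big(\sqrt3\,|\operatorname{Im}B_j|-\operatorname{Re}B_j\big).$$
Put $m_j=3.5+b_j+\frac12\max(0,K_j-10.5)$. Up to conjugation, the following cases occur.

| arguments of $\zeta_i$, $i\ne j$ | $B_j$ (rounded) | $b_j\le$ | $K_j\le$ | $m_j\le$ |
|---|---|---|---|---|
| $1,-1,-3$ | $2.0245-0.9749i$ | $-1.17$ | $17$ | $5.6$ |
| $5,-1,-3$ | $0.5-0.6270i$ | $2.06$ | $9.5$ | $5.6$ |
| $5,1,-3$ | $0.5+0.2408i$ | $-0.28$ | $10.3$ | $3.36$ |
| $5,1,-1$ | $1.1784+0.7818i$ | $0.62$ | $12.3$ | $5.6$ |
| $3,-1,-3$ | $1.3460-0.4339i$ | $-2.07$ | $12.3$ | $3.36$ |

*On the segment*, put $r=|\epsilon_j|\le\frac12$. Then
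$$\operatorname{Re}v_j^7=1+3.5r-10.5r^2-35r^3-17.5r^4+10.5r^5+7r^6+0.5r^7.$$
The last four terms have nonpositive sum. Hence
$$g_j\le1+m_jr-28r^3\le1+\tfrac23m_j\sqrt{m_j/84}.$$
This is less than $1.97$ if $m_j\le5.6$, and less than $1.45$ if $m_j\le3.36$.

*On the ray*, write $v_j=(1+a)v_0$. We have $\operatorname{Re}v_0^7<-4.9$ and $|\epsilon_j|\le\frac12+\frac43a$. Using $b_j\le2.1$ and $K_j\le17$, we get
$$g_j\le-4.9(1+a)^7+6.2+33a+49a^2+17a^3\le1.3-4.9a^7.$$

For $S$ we have $\operatorname{Re}\sum\zeta_i>1.4$, so
$$\operatorname{Re}W\le-9.8+3(1.97)+1.45=-2.44.$$
For $\mathcal O$ we have $\sum\zeta_i>2.24$, so
$$\operatorname{Re}W\le-15.68+4(1.97)=-7.8.$$
The term $-4.9a^7$ controls the tails of the integrals, and the proposition follows. ∎

## 4. Proof of Theorem A

**The spectrum.** We have $F(99)<0<F(99.1)$, so $F$ has a root in $(99,99.1)$. The other two roots have sum in $(2.9,3)$ and product in $(20.6,20.7)$. They are therefore non-real, of modulus between $4$ and $4.55$, and of argument less than $72^\circ$ in absolute value.

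So the eigenvalues of $c\,\star$ are $0$, with multiplicity three, and the twelve numbers $i^ku_0$, $i^ku_\pm$. Here
$$u_0>12,\qquad u_-=\bar u_+,\qquad 5<\operatorname{Re}u_+<6,\qquad 0<\operatorname{Im}u_+<2.$$
Only $u_0$ has real part greater than $6$. Only $u_0$ and $u_\pm$ have real part greater than $2$.

**Gamma I.** Fix a small admissible $\phi>0$. By Corollary 7, the Stokes basis corresponds to a $\mathbb Z$-basis of $K(X)$. By (7) at $\lambda=0$, its Gram matrix is unitriangular, and classes with the same eigenvalue are orthogonal. Let $A_+,A_0,A_-$ be the classes for $u_+,u_0,u_-$.

A solution that is $O(e^{-a/z})$ as $z\to0^+$ involves only Stokes solutions with $\operatorname{Re}u_j\ge a$. By Proposition 8, $\mathcal O$ is a multiple of $A_0$. This proves Gamma conjecture I. Both classes have self-pairing $1$, so we may assume $A_0=\mathcal O$.

**The classes $A_\pm$.** In $K(X)$ we have $S=7\mathcal O-U^*$ and $S^*=7\mathcal O-U$. By Proposition 8, $U$ and $U^*$ lie in the span of $A_+,A_0,A_-$.

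Since $\wedge^2U^*=U(1)$, the last object of (3) is $U(4)$. Mutating it to the front turns it into $U$. Next mutate $\mathcal R$, $\Sigma^{2,1}U^*$ and $\mathcal R(1)$ to the front. We obtain a full exceptional collection
$$(R_1',R_2',R_3',\ \mathfrak U,\ \mathfrak U(1),\ \mathfrak U(2),\ \mathfrak U(3)),\qquad \mathfrak U=(U,\mathcal O,U^*).\tag{11}$$
Both $\mathfrak U$ and $\mathfrak A=(A_+,\mathcal O,A_-)$ are parts of $\mathbb Z$-bases of $K(X)$. So they span the same lattice.

The Koszul resolution of $\mathcal O_X$ and Bott's theorem give $\chi(U^*)=7$ and $\chi(U^*\otimes U^*)=49$. Indeed, for $1\le k\le4$, the $k$-th Koszul term tensored with $\Sigma^{a,b,0}U^*$ is acyclic: after adding $(7,6,\dots,1)$ to its weight, the entry $5-k$ occurs twice.

It follows that $\chi(U,S)=\chi(S,U)=0$. So $U,S$ is an orthonormal basis of the sublattice of $\langle\mathfrak U\rangle$ defined by $\chi(\mathcal O,-)=0$.

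The class $A_+$ and the left mutation of $A_-$ through $\mathcal O$ are independent vectors of self-pairing $1$ in this sublattice. They are therefore $\pm U$ and $\pm S$, in some order. Hence $\mathfrak A$ and $\mathfrak U$ are related by mutations and sign changes.

**The other nonzero eigenvalues.** All anticanonical degrees are divisible by $4$, so (2) gives
$$Y_{E(1)}(z)=i^\mu Y_E(iz).$$
Moreover $i^\mu$ permutes the $\pm\Psi_j$. So $\mathfrak A(k)$ consists, up to sign, of the Stokes classes of phase $\phi-k\pi/2$ for the eigenvalues $i^{-k}(u_+,u_0,u_-)$.

We now use the description of Stokes solutions by paths [GGI, §§2.5–2.6]. The solution $Y_j^\phi$ is a Laplace transform along the ray $u_j+e^{i\phi}\mathbb R_{\ge0}$. The same construction attaches a basis of solutions to any system of disjoint paths from the eigenvalues to infinity, ordered clockwise. Changing the system changes the basis by mutations. A multiple eigenvalue carries one path and an orthonormal set of solutions.

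For $k=0,1,2,3$, take the three parallel rays of direction $\phi-k\pi/2$ from $i^{-k}u_+$, $i^{-k}u_0$, $i^{-k}u_-$. They lie in the open sector $|\arg u+k\pi/2|<\pi/4$. Add the ray of direction $\pi/4$ from $0$. These thirteen rays are disjoint. So every Stokes basis is related by mutations and signs to a $\mathbb Z$-basis
$$(R_1,R_2,R_3,\ \mathfrak A,\ \mathfrak A(1),\ \mathfrak A(2),\ \mathfrak A(3)),\qquad \chi(R_a,R_b)=\delta_{ab}.\tag{12}$$

**The zero eigenvalue.** The last twelve classes in (11) and in (12) span the same lattice. The triples $(R_a)$ and $(R_a')$ are both $\mathbb Z$-bases of its right orthogonal. The $R_a$ are orthonormal and $\chi(R_a',R_a')=1$. Hence the classes $R_a'$ are the $\pm R_a$, in some order.

Exchanging two adjacent orthogonal classes is a mutation. Thus every Stokes basis is obtained from the classes of (11) by mutations and sign changes. Perform the same mutations in $D^b(CG)$, and realize the sign changes by shifts. The result is a full exceptional collection $(E_j)$ with $Y_{E_j}=Y_j^\phi$. ∎

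## 5. Proof of Corollary C

We may take $\mathbf G$ adjoint, with maximal torus $\mathbf T$. Define $Y_E(\lambda,z)$ by (2) for $E\in K_{\mathbf T}(X)$ and $\lambda\in\operatorname{Lie}\mathbf T$. It is holomorphic near $\lambda=0$.

The tangent weights of $X$ are roots. By virtual localization, the poles of $L$ lie on the hyperplanes $\gamma(\lambda)=kz$, with $\gamma$ a root and $k\in\mathbb Z$. The same holds for the Gamma factors.

Let $\sigma$ be a cocharacter. By [Ir, §3] there is a shift operator $\mathbb S_\sigma$, whose matrix is polynomial in $\lambda$ and $z$ because $X$ is Fano, with the following property. The matrix $L(\lambda)^{-1}\mathbb S_\sigma L(\lambda-z\sigma)$ is diagonal in the fixed-point basis, with entries
$$\prod_w\frac{\prod_{m\le0}(w(\lambda)+mz)}{\prod_{m\le-w(\sigma)}(w(\lambda)+mz)}.$$
The functional equation of $\Gamma$ then gives $Y_E(\lambda,z)=\mathbb S_\sigma Y_E(\lambda-z\sigma,z)$. So $Y_E$ is holomorphic near every point $\lambda=z\sigma$.

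Roots are primitive in the root lattice. Hence each hyperplane $\gamma(\lambda)=kz$ contains such a point, and cannot be a pole. Now restrict to a generic one-parameter subgroup $T\subset\mathbf T$. The map $K_{\mathbf T}(X)\to K_T(X)$ is surjective, so Theorem B applies. ∎
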